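\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[totalwidth=14cm,totalheight=21.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\hyp}{\mathbb{H}}
\newcommand{\hpq}{\hyp^{p,q}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Q}{\mathsf{Q}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\No}{\mathsf{N}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\sff}{\mathrm{I\!I}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\ric}{Ric}
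\DeclareMathOperator{\tr}{trace}
\newcommand{\step}[2]{\par\smallskip\noindent\emph{Step #1: #2.}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Curvature of maximal submanifolds via the Gauss map]{On the curvature of complete maximal submanifolds in pseudo-hyperbolic spaces, via the Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Moriani and Trebeschi proved that a complete maximal spacelike $p$-submanifold of $\hpq$ has nonpositive scalar curvature, and that it is a pseudo-flat if the scalar curvature vanishes somewhere. We give a short proof: the Gauss map is harmonic, has a nonpositively curved target and induces the metric $\ric+p\,g$, so the required differential inequality can be read off the Eells--Sampson formula. The same formula gives Ishihara's bound, hence the sharp estimate and its equality case in every signature. It also shows that the Ricci curvature is nonpositive in every codimension.
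\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $\V$ be a real vector space with a non-degenerate quadratic form $\Q$ of signature $(p,q+1)$. The \emph{pseudo-hyperbolic space} is the quadric
\[\hpq:=\{x\in\V\ |\ \Q(x)=-1\},\]
on which $\Q$ induces a metric of signature $(p,q)$ and curvature $-1$. A submanifold $M$, always assumed connected, is \emph{spacelike} when its induced metric $g$ is positive definite. It is \emph{maximal} when, in addition, its second fundamental form $\sff$ in $\hpq$ is traceless.

\subsection{Main results}
The purpose of this article is to give a simpler proof of the following theorem. The extremal examples, \emph{product submanifolds} and \emph{pseudo-flats}, are recalled in Definition~\ref{de:product}.

\begin{thmx}[Moriani--Trebeschi \cite{MT}]\label{thm:scal}
Every complete maximal spacelike $p$-submanifold $M$ of $\hpq$ satisfies $\Scal\le0$, or equivalently $\|\sff\|^2\le p(p-1)$. If equality holds at some point, then $M$ is a pseudo-flat.
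\end{thmx}

In \cite{MT}, this is combined with a theorem of Ishihara to obtain the optimal bound in each signature. Here one argument proves both.

\begin{thmx}[\cite{MT,Ish88}]\label{thm:sharp}
Let $k=\min\{p,q+1\}$. Every complete maximal spacelike $p$-submanifold $M$ of $\hpq$ satisfies
\[\Scal\le p(k-p),\qquad\text{or equivalently}\qquad\|\sff\|^2\le p(k-1).\]
If equality holds at some point, then $M$ is a product submanifold $\hyp^{n_1}\times\dots\times\hyp^{n_k}$.
\end{thmx}

The method also strengthens the inequality of Theorem~\ref{thm:scal}.

\begin{thmx}\label{thm:ric}
Every complete maximal spacelike $p$-submanifold of $\hpq$ satisfies $\ric\le0$.
\end{thmx}

For $q=1$ this is in \cite{MT}, and for $p=2$ it is the inequality of Theorem~\ref{thm:scal}. We know of no earlier reference for the general case.

\subsection{Historical background}
\noindent\textit{Curvature bounds.} Ishihara \cite{Ish88} obtained the estimate $\|\sff\|^2\le pq$, together with its equality case. For surfaces, the bound $\|\sff\|^2\le2$ is due to Cheng \cite{Che} and to Labourie and Toulisse \cite{LT}. The proof of Theorem~\ref{thm:scal} in \cite{MT} has three parts. First, the Weitzenb\"ock term of $\sff$ is split into three sums, and each is computed in a frame. Next, a maximum of the scalar curvature is produced by the compactness theorem of \cite{SST}, which relies on Ishihara's estimate and on elliptic theory. Finally, the equality case is identified through de Rham's decomposition theorem and the fundamental theorem of submanifolds.

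\smallskip\noindent\textit{Gauss maps.} The link between parallel mean curvature and harmonicity of the Gauss map is due to Ruh and Vilms \cite{RV}; see also \cite{Ish82}. The link between the Ricci tensor and the metric induced by the Gauss map goes back to Obata \cite{Oba}. Harmonic Gauss maps of spacelike submanifolds have been used by Choi and Treibergs \cite{CT} and by Jost and Xin \cite{JX}, among others. The setting of \cite{JX} is the one used below, but the estimates there depend on the codimension. Theorem~\ref{thm:ric} is an analogue of Calabi's theorem on hyperbolic affine spheres \cite{Cal72}, from which we borrow the idea of working with the largest eigenvalue of $\ric$.

\subsection{Main ingredients}
As in \cite{MT}, we apply a maximum principle to $\Scal$. The simplification comes from regarding $M$ as a submanifold of the flat space $\V$. Its Gauss map $x\mapsto\T_xM$ is harmonic, takes values in a nonpositively curved symmetric space, and pulls the metric back to $\ric+p\,g$. The Eells--Sampson formula therefore gives at once
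\[\tfrac12\Delta\Scal\ \ge\ \scal{\ric}{\ric+p\,g}\ \ge\ \tfrac1p\Scal^2+p\,\Scal.\]
Thus the sign of the curvature of the target replaces the frame computations. Thanks to the quadratic term, a cut-off function on $M$ replaces the compactness theorem. In the equality case, the factors of $M$ lie in explicit fixed subspaces of $\V$, so no splitting or congruence theorem is needed.

We quote only textbook material: the Gauss and Codazzi equations, the connection and curvature of the Grassmannian, the Eells--Sampson formula, Laplacian comparison and Hopf's maximum principle.

\subsection{Organization of the paper}
Section~\ref{sec:sub} fixes notation, and Section~\ref{sec:product} characterizes product submanifolds. Section~\ref{sec:harm} collects classical tools. Theorems~\ref{thm:scal} and~\ref{thm:sharp} are proved in Section~\ref{sec:proof}, and Theorem~\ref{thm:ric} in Section~\ref{sec:app}.

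\section{Spacelike submanifolds}\label{sec:sub}
From now on, $M$ is a complete maximal spacelike $p$-submanifold of $\hpq$, with position vector $x$, and $(e_i)$ is an orthonormal basis of $\T_xM$. Norms of tensors are Hilbert--Schmidt norms, and $\Delta=\tr\nabla^2$. We identify symmetric bilinear forms with self-adjoint endomorphisms.

\subsection{Fundamental equations}
Let $\No$ be the normal bundle of $M$ \emph{in $\V$}. It has rank $q+1$, contains $x$, and is negative definite. We write $\scal{\cdot}{\cdot}$ for the positive scalar product given by $\Q$ on $\T M$ and by $-\Q$ on $\No$. For a tangent field $Y$ and a normal field $\xi$, the flat connection $D$ of $\V$ decomposes as
\begin{equation}\label{eq:D}
D_uY=\nabla_uY+B(u,Y),\qquad D_u\xi=\nabla_u\xi+S_\xi u,
\end{equation}
where $B$ is the second fundamental form of $M$ in $\V$, and the shape operators satisfy $\scal{S_\xi u}{v}=\scal{B(u,v)}{\xi}$. Since $D_ux=u$, the normal field $x$ is parallel and $S_x=\Id$. Hence
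\[B=\sff+g\otimes x,\qquad\tr B=p\,x,\qquad\|B\|^2=\|\sff\|^2+p.\]
The Codazzi equation says that $\nabla B$ is totally symmetric, and the Gauss equation reads
\begin{equation}\label{eq:gauss}
\scal{R(u,v)v}{u}=\|B(u,v)\|^2-\scal{B(u,u)}{B(v,v)}
\end{equation}
(see \cite[Chapter 4]{ON}). Its traces are
\begin{equation}\label{eq:ric}
\ric(v,v)=\|B(v,\cdot)\|^2-p\|v\|^2,\qquad\Scal=\|B\|^2-p^2.
\end{equation}
In particular $\ric\ge-(p-1)g$. Moreover $\Scal=\|\sff\|^2-p(p-1)$, which explains the equivalences in Theorems~\ref{thm:scal} and~\ref{thm:sharp}.

\subsection{The Gauss map}
Let $\Gr$ be the space of positive definite $p$-planes in $\V$, that is, the Riemannian symmetric space of $\mathrm{O}(p,q+1)$. We have $\T_W\Gr=\mathrm{Hom}(W,W^\perp)$, with metric $h(X,Y)=\tr(X^*Y)$; adjoints refer to $\Q$ on $W$ and to $-\Q$ on $W^\perp$. The Levi-Civita connection is induced by the projections of $D$ to the bundles $W$ and $W^\perp$ (see \cite[Section 2]{JX}). The sectional curvature is nonpositive:
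\begin{equation}\label{eq:curv}
-h\big(R^\Gr(X,Y)Y,X\big)=\tfrac12\|X^*Y-Y^*X\|^2+\tfrac12\|XY^*-YX^*\|^2.
\end{equation}
This is the formula $R(X,Y)Z=-[[X,Y],Z]$ for symmetric spaces \cite[Chapter IV]{Hel}, written for the matrices $\left(\begin{smallmatrix}0&X^*\\X&0\end{smallmatrix}\right)$.

\begin{lem}\label{lem:gauss}
The Gauss map $\gamma\colon M\to\Gr$, $\gamma(x)=\T_xM$, is harmonic. It satisfies $d\gamma(v)=B(v,\cdot)$ and $\gamma^*h=\ric+p\,g$.
\end{lem}
\begin{proof}
For a tangent field $Y$, the vector $d\gamma(v)Y$ is the normal part of $D_vY$, namely $B(v,Y)$. The formula for $\gamma^*h$ is then \eqref{eq:ric}. Moreover $\nabla d\gamma=\nabla B$. By the Codazzi equation, the tension field evaluated on $v$ is
\[\sum_i(\nabla_{e_i}B)(e_i,v)=\nabla_v(\tr B)=p\nabla_vx=0.\qedhere\]
\end{proof}

\section{Product submanifolds}\label{sec:product}
\subsection{Definition}
We only need the maximal members of the family considered in \cite{Ish88,MT}.

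\begin{de}\label{de:product}
Let $\V_1,\dots,\V_m$ be mutually orthogonal subspaces of $\V$, of signatures $(n_a,1)$, with $n_a\ge1$ and $\sum_an_a=p$. Let $H_a$ be one sheet of the hyperboloid $\{\Q=-n_a/p\}$ in $\V_a$. We call
\[H_1+\dots+H_m\subset\hpq\]
a \emph{product submanifold} with $m$ factors, and denote it by $\hyp^{n_1}\times\dots\times\hyp^{n_m}$. It is a \emph{pseudo-flat} when $m=p$, that is, when all $n_a$ equal $1$.
\end{de}

Product submanifolds are complete, and they exist for every $m\le\min\{p,q+1\}$. Denoting by an index $a$ the component in $\V_a$, we have $B(u,v)=\sum_a\frac{p}{n_a}\scal{u_a}{v_a}x_a$. So $\tr B=p\,x$, which means that they are maximal, and
\begin{equation}\label{eq:pm}
\|B\|^2=pm.
\end{equation}
In particular, the bound of Theorem~\ref{thm:sharp} is attained.

\subsection{Parallel second fundamental form}
The next statement is the maximal case of the characterization in \cite[Section 3.4]{MT}. We give a direct proof.

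\begin{pro}\label{pro:product}
If $\nabla B=0$ and the shape operators commute, then $M$ is a product submanifold.
\end{pro}
\begin{proof}
We work on the universal cover of $M$. At one point, diagonalize the $S_\xi$ simultaneously. This gives an orthogonal splitting $E_1\oplus\dots\oplus E_m$ of the tangent space and distinct normal vectors $\eta_a$ such that
\[B(u,v)=\sum_a\scal{u_a}{v_a}\,\eta_a,\]
where $u_a$ is the component of $u$ in $E_a$. The pairs $(E_a,\eta_a)$ are determined by $B$ up to order, and $B$ is parallel. By simple connectedness, they extend to parallel subbundles and parallel normal fields.

Take unit vectors $u\in E_a$ and $v\in E_b$ with $a\ne b$. As $E_b$ is parallel, it contains $R(u,v)v$, so \eqref{eq:gauss} gives $\scal{\eta_a}{\eta_b}=0$. For any tangent vector $u$ and any section $Y$ of $E_a$, Equation~\eqref{eq:D} now becomes
\[D_uY=\nabla_uY+\scal{u}{Y}\eta_a,\qquad D_u\eta_a=\|\eta_a\|^2u_a.\]
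Hence the mutually orthogonal subspaces $\V_a:=E_a\oplus\R\eta_a$ of $\V$ do not depend on the point.

Let $n_a=\dim E_a$. From $S_x=\Id$ we get $\scal{\eta_a}{x}=1$, so $\eta_a\neq0$ and $\V_a$ has signature $(n_a,1)$. From $\tr B=p\,x$ we get $x=\sum_ax_a$, with $x_a:=\frac{n_a}{p}\eta_a\in\V_a$. Therefore
\[\Q(x_a)=-\scal{x_a}{x}=-n_a/p.\]
So $M$ lies in a product submanifold of the same dimension. Being complete, it is equal to it.
\end{proof}

\section{Harmonic maps and maximum principle}\label{sec:harm}
\subsection{The Bochner formula}
We use the following identities of Eells and Sampson \cite{ES}; see also \cite{EL}. If $f\colon(M,g)\to(M',h)$ is a harmonic map between Riemannian manifolds, and $R'$ is the curvature tensor of $h$, then
\begin{align}
(\tr\nabla^2df)(v)&=df(\ric v)-\sum_iR'(df\,v,df\,e_i)\,df\,e_i,\label{eq:weitz}\\
\tfrac12\Delta\|df\|^2&=\|\nabla df\|^2+\scal{\ric}{f^*h}-\sum_{i,j}h\big(R'(df\,e_i,df\,e_j)\,df\,e_j,df\,e_i\big).\label{eq:ES}
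\end{align}

\subsection{A quadratic differential inequality}
The next lemma is classical \cite{Cal58,CY}, and we include its proof for completeness. For Theorems~\ref{thm:scal} and~\ref{thm:sharp}, the function $w$ will be smooth and $\varphi=w$.

\begin{lem}\label{lem:max}
Let $c>0$ and let $w\colon M\to\R$ be continuous. Assume that, whenever $w(y)>0$, there is a smooth function $\varphi\le w$ near $y$ with $\varphi(y)=w(y)$ and $\Delta\varphi(y)\ge c\,w(y)^2$. Then $w\le0$.
\end{lem}
\begin{proof}
Suppose that $w(o)>0$, and let $r=d(o,\cdot)$. On the compact ball $\{r\le L\}$, the function $(L^2-r^2)^2w$ reaches its maximum $\mu\ge L^4w(o)$ at a point $y$ with $r(y)<L$. Since $\ric\ge-(p-1)g$, Laplacian comparison provides a smooth function $\sigma\ge r^2$ near $y$ such that, at $y$,
\[\sigma=r^2,\qquad\|\nabla\sigma\|=2r,\qquad\Delta\sigma\le2p(1+r).\]
Indeed, since $r\coth r<1+r$, one can take $\sigma=r^2$ if $y$ is not a cut point of $o$. Otherwise one takes $\sigma=(\varepsilon+d(o',\cdot))^2$, where $o'$ lies at a small distance $\varepsilon$ from $o$ on a minimizing geodesic to $y$.

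Put $\psi=L^2-\sigma$. Near $y$ we have $\varphi\le w\le\mu\psi^{-2}$, with equality at $y$. Hence, at $y$,
\[c\mu^2\psi^{-4}\le\Delta\varphi\le\mu\Delta(\psi^{-2})=\mu\psi^{-4}\big(6\|\nabla\sigma\|^2+2\psi\Delta\sigma\big).\]
It follows that $cL^4w(o)\le c\mu\le24L^2+4pL^2(1+L)$, which is false for large $L$.
\end{proof}

\section{Bochner formula applied to the Gauss map}\label{sec:proof}
\subsection{The Laplacian of the scalar curvature}
Write $X_i:=d\gamma(e_i)=B(e_i,\cdot)$, and set
\[K_\T:=\tfrac12\sum_{i,j}\|X_i^*X_j-X_j^*X_i\|^2,\qquad K_\No:=\tfrac12\sum_{i,j}\|X_iX_j^*-X_jX_i^*\|^2.\]
Since $X_i^*\xi=S_\xi e_i$, we have $\scal{(X_iX_j^*-X_jX_i^*)\xi}{\eta}=\scal{[S_\xi,S_\eta]e_i}{e_j}$. So $K_\No$ vanishes exactly when the shape operators commute.

\begin{pro}\label{pro:bochner}
The scalar curvature of $M$ satisfies
\begin{equation}\label{eq:main}
\tfrac12\Delta\Scal=\|\nabla B\|^2+\scal{\ric}{\ric+p\,g}+K_\T+K_\No.
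\end{equation}
\end{pro}
\begin{proof}
By \eqref{eq:ric}, $\|d\gamma\|^2=\Scal+p^2$. Apply \eqref{eq:ES} to $\gamma$, using Lemma~\ref{lem:gauss} and \eqref{eq:curv}.
\end{proof}

\begin{cor}\label{cor:ineq}
Let $k$ be either $p$ or $q+1$, and let $w:=\|B\|^2-pk=\Scal-p(k-p)$. Then
\begin{equation}\label{eq:ineq}
\tfrac12\Delta w\ge\|\nabla B\|^2+K_\No+\tfrac1kw^2+p\,w.
\end{equation}
\end{cor}
\begin{proof}
For $k=p$ we have $w=\Scal$, and \eqref{eq:ineq} follows from $\|\ric\|^2\ge\Scal^2/p$. Only this case is needed for Theorem~\ref{thm:scal}.

For $k=q+1$, consider the self-adjoint endomorphisms $P=\sum_iX_i^*X_i$ of $\T M$ and $P'=\sum_iX_iX_i^*$ of $\No$. Both have trace $\|B\|^2$, and $P=\ric+p\,g$ by \eqref{eq:ric}. Apply the identity $\frac12\|C-C^*\|^2=\|C\|^2-\tr(C^2)$ to $C=X_i^*X_j$ and to $C=X_jX_i^*$. The squares of these two maps have the same trace, so
\[K_\T-K_\No=\sum_{i,j}\|X_i^*X_j\|^2-\sum_{i,j}\|X_jX_i^*\|^2=\|P'\|^2-\|P\|^2.\]
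Since $\scal{\ric}{\ric+p\,g}=\|P\|^2-p\|B\|^2$ and $\No$ has rank $k$, we obtain
\begin{align*}
\scal{\ric}{\ric+p\,g}+K_\T&=\|P'\|^2-p\|B\|^2+K_\No\\
&\ge\tfrac1k\|B\|^4-p\|B\|^2=\tfrac1kw^2+p\,w.\qedhere
\end{align*}
\end{proof}

\subsection{Maximum principle}
\begin{proof}[Proof of Theorems~\ref{thm:scal} and~\ref{thm:sharp}]
Take $k=p$ for Theorem~\ref{thm:scal} and $k=\min\{p,q+1\}$ for Theorem~\ref{thm:sharp}. Let $w$ be as in Corollary~\ref{cor:ineq}.

\step{1}{The bound} By \eqref{eq:ineq}, $\Delta w\ge\frac2kw^2$ wherever $w>0$. Lemma~\ref{lem:max} gives $w\le0$, that is, $\Scal\le p(k-p)$.

\step{2}{Rigidity} Suppose that $w$ vanishes at some point. By \eqref{eq:ineq}, $\Delta w-2p\,w\ge0$. Hopf's strong maximum principle \cite[Theorem 3.5]{GT} says that such a function is constant if it attains a nonnegative maximum, so $w\equiv0$. Then \eqref{eq:ineq} forces $\nabla B=0$ and $K_\No=0$, and $M$ is a product submanifold by Proposition~\ref{pro:product}. As $\|B\|^2=pk$, it has $k$ factors by \eqref{eq:pm}. For $k=p$, it is a pseudo-flat.
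\end{proof}

\section{Application to the Ricci curvature}\label{sec:app}
Theorem~\ref{thm:ric} follows by repeating Step 1 before taking the trace.

\begin{proof}[Proof of Theorem~\ref{thm:ric}]
Let $\lambda$ be the largest eigenvalue of $\ric$, a continuous function on $M$. Fix $y\in M$ and a unit eigenvector $v$ for $\lambda(y)$. Extend $v$ to a local unit field $U$ by parallel transport along the geodesics issuing from $y$, so that $\nabla U$ and $\tr\nabla^2U$ vanish at $y$. The smooth function
\[\varphi:=\ric(U,U)=\|d\gamma(U)\|^2-p\]
satisfies $\varphi\le\lambda$, with equality at $y$. By \eqref{eq:weitz} and the nonpositive curvature of $\Gr$, we have at $y$
\[\tfrac12\Delta\varphi\ge h\big((\tr\nabla^2d\gamma)(v),d\gamma(v)\big)\ge\lambda\|d\gamma(v)\|^2=\lambda(\lambda+p).\]
This is at least $\lambda^2$ when $\lambda(y)>0$, so Lemma~\ref{lem:max} gives $\lambda\le0$.
\end{proof}

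\begin{rem}
The bound is sharp for all $q\ge1$: on a product submanifold, $\ric$ vanishes along any factor of dimension one.
\end{rem}

\begin{thebibliography}{SST23}

\bibitem[Cal58]{Cal58} E.~Calabi, \emph{An extension of E.~Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

\bibitem[Cal72]{Cal72} E.~Calabi, \emph{Complete affine hyperspheres. I}, Symposia Mathematica \textbf{10} (1972), 19--38.

\bibitem[Che94]{Che} Q.-M.~Cheng, \emph{Space-like surfaces in an anti-de Sitter space}, Colloq. Math. \textbf{66} (1994), 201--208.

\bibitem[CY75]{CY} S.-Y.~Cheng and S.-T.~Yau, \emph{Differential equations on Riemannian manifolds and their geometric applications}, Comm. Pure Appl. Math. \textbf{28} (1975), 333--354.

\bibitem[CT90]{CT} H.~I.~Choi and A.~Treibergs, \emph{Gauss maps of spacelike constant mean curvature hypersurfaces of Minkowski space}, J. Differential Geom. \textbf{32} (1990), 775--817.

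\bibitem[EL83]{EL} J.~Eells and L.~Lemaire, \emph{Selected topics in harmonic maps}, CBMS Regional Conference Series in Mathematics 50, Amer. Math. Soc., 1983.

\bibitem[ES64]{ES} J.~Eells and J.~H.~Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. \textbf{86} (1964), 109--160.

\bibitem[GT01]{GT} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic partial differential equations of second order}, Springer, 2001.

\bibitem[Hel78]{Hel} S.~Helgason, \emph{Differential geometry, Lie groups, and symmetric spaces}, Academic Press, 1978.

\bibitem[Ish82]{Ish82} T.~Ishihara, \emph{The harmonic Gauss maps in a generalized sense}, J. London Math. Soc. \textbf{26} (1982), 104--112.

\bibitem[Ish88]{Ish88} T.~Ishihara, \emph{Maximal spacelike submanifolds of a pseudo-Riemannian space of constant curvature}, Michigan Math. J. \textbf{35} (1988), 345--352.

\bibitem[JX01]{JX} J.~Jost and Y.~L.~Xin, \emph{Some aspects of the global geometry of entire space-like submanifolds}, arXiv:math/0110239.

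\bibitem[LT23]{LT} F.~Labourie and J.~Toulisse, \emph{Quasicircles and quasiperiodic surfaces in pseudo-hyperbolic spaces}, Invent. Math. \textbf{233} (2023), arXiv:2010.05704.

\bibitem[MT24]{MT} A.~Moriani and E.~Trebeschi, \emph{On the scalar curvature of complete maximal spacelike submanifolds in pseudo-hyperbolic spaces}, arXiv:2411.10352.

\bibitem[Oba68]{Oba} M.~Obata, \emph{The Gauss map of immersions of Riemannian manifolds in spaces of constant curvature}, J. Differential Geom. \textbf{2} (1968), 217--223.

\bibitem[ONe83]{ON} B.~O'Neill, \emph{Semi-Riemannian geometry with applications to relativity}, Academic Press, 1983.

\bibitem[RV70]{RV} E.~A.~Ruh and J.~Vilms, \emph{The tension field of the Gauss map}, Trans. Amer. Math. Soc. \textbf{149} (1970), 569--573.

\bibitem[SST23]{SST} A.~Seppi, G.~Smith and J.~Toulisse, \emph{On complete maximal submanifolds in pseudo-hyperbolic space}, arXiv:2305.15103.

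\end{thebibliography}
\end{document}
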